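\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\tO}{\widetilde{O}}

\title{Finding exact minimum cuts one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubinstein, Schramm and Weinberg proved that $\tO(n)$ cut queries suffice to find an exact global minimum cut of a simple graph, and that $\tO(n^{5/3})$ suffice for an exact minimum $s$-$t$ cut.

We give short, self-contained proofs of both theorems. The first rests on a contraction rule that makes every super-vertex large by the pigeonhole principle. The second shows that the naive algorithm, which keeps asking for one more edge across the minimum cut of the edges it knows, stops after $O(n^{5/3})$ rounds. Neither proof uses sparsifiers, concentration inequalities, connectivity certificates or flows.
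\end{abstract}

\section{Introduction}

We revisit the problem of finding minimum cuts in a graph whose edges are hidden. The graph $G=(V,E)$ is simple (undirected, unweighted, and without loops or parallel edges) and has $n\ge2$ known vertices. A query names a set $S\subseteq V$, and the answer is the number $c(S)$ of edges with exactly one endpoint in $S$. A \emph{global minimum cut} minimizes $c(S)$ over $\emptyset\ne S\subsetneq V$. A \emph{minimum $s$-$t$ cut} minimizes it over the sets that contain $s$ but not $t$. We write $\lambda$ for the value of a global minimum cut and $\delta$ for the minimum degree, so $\lambda\le\delta$.

\subsubsection*{What the known proofs need}

Rubinstein, Schramm and Weinberg~\cite{RSW18} solved these two problems, with high probability, in $\tO(n)$ and $\tO(n^{5/3})$ queries.\footnote{The notation $\tO$ hides powers of $\log n$. ``With high probability'' means with probability at least $1-n^{-a}$, for any desired constant $a$.} Their proofs approximate every cut by sampling, and then use structural lemmas to show that only a few edges still matter.

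Simpler proofs have since appeared. For the global problem, the shortest route we know uses the $2$-out contraction of Ghaffari, Nowicki and Thorup~\cite{GNT20}, as outlined in~\cite[Section~2.1]{AEG22}. Every vertex contracts two random edges. One shows that a minimum cut survives with constant probability and that $O(n/\delta)$ super-vertices remain, and then one packs spanning forests into a connectivity certificate~\cite{NI92}. Most of the work goes into counting the super-vertices, which takes an exploration process and tail estimates.

For the $s$-$t$ problem, the shortest route we know is that of Anand, Saranurak and Wang~\cite{ASW25}, who simulate Dinitz's algorithm. They implement breadth-first search and blocking flows in a hidden residual graph. The analysis uses the growth of residual distances and a trade-off between distance and remaining flow.

\subsubsection*{Our results}

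We prove both theorems of~\cite{RSW18} from scratch. The query bounds below hold on every execution.

\begin{theorem}[Global Min Cut]\label{thm:global}
A global minimum cut of a simple graph can be found exactly, with high probability, in $O(n\log^2 n)$ cut queries.
\end{theorem}

\begin{theorem}[Min $s$-$t$ Cut]\label{thm:st}
A minimum $s$-$t$ cut of a simple graph can be found exactly, and deterministically, in $O(n^{5/3}\log n)$ cut queries.
\end{theorem}

The contribution is the simplicity of the proofs; the bounds are not new. Both algorithms run in polynomial time, though we do not try to match the $\tO(n^2)$ running time remarked on in~\cite{RSW18}.

\subsection*{Techniques}

For the global problem, the vertices take turns, and each contracts one random edge \emph{that leaves its current super-vertex}. A vertex passes if a third of its neighbors are already in that super-vertex. A super-vertex with $k$ vertices is built by only $k-1$ contractions, so one of its vertices passed, and therefore $k>\delta/3$. This observation replaces the probabilistic count of components. Ordinary random contractions, analyzed by a union bound, then leave few enough edges to learn.

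For the $s$-$t$ problem, we compute a minimum cut of the known edges, learn one new edge across it, and repeat. While the minimum value stays fixed, the cuts we try are nested, so few known edges leave the region between any two of them. In a simple graph such a region must be large if it holds many vertices of high degree. This limits how often a new edge can lead to a vertex that already has many known edges.

\subsection{Related work}

Random contraction is due to Karger~\cite{Kar93}. Finding edges by binary search, and stopping Karger's algorithm when the number of edges reaches a threshold, both appear in~\cite{RSW18}. Kawarabayashi and Thorup~\cite{KT19} introduced the plan of contracting a simple graph to about $n/\delta$ vertices. Like them, we exploit the fact that small sets of high-degree vertices have large boundaries.

The closest work to our global algorithm is~\cite{GNT20}. Our proof that the minimum cut survives (Lemma~\ref{lem:survive}) is their argument with different constants, and they also use a second stage of random contractions as an alternative to certificates. What we add is the sequential rule and its deterministic size bound (Lemma~\ref{lem:size}).

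Several papers simplify or vary this approach. Assadi and Dudeja~\cite{AD21} give a short treatment of the streaming version of the problem. The star contraction of Apers et al.~\cite{AEG22} merges vertices into random centers. Counting super-vertices is then easy, but the survival argument needs Chernoff and Markov bounds over the choice of centers. Chen and Chen~\cite{CC26} recently proved that $2$-out contraction leaves $O(n)$ edges in expectation, so that the contracted graph can be learned at once. That algorithm is very short to state, but its analysis rests on their sampling theorem, a statement that~\cite{GNT20} had considered out of reach. Here the pigeonhole principle and a union bound take its place.

The closest works to our $s$-$t$ algorithm are~\cite{ASW25}, which first achieved $\tO(n^{5/3})$ deterministically, and that of Jiang, Nanongkai and Sawettamalya~\cite{JNS25}. The latter also grows a known subgraph greedily, edge by edge. It does so to obtain a nearly maximum flow, and finishes with the sparsifier method of~\cite{RSW18} for a total of $\tO(n^{8/5})$ queries. Our loop is an instance of the familiar scheme of refining a relaxation until its optimum is exact. We are not aware of an earlier subquadratic bound for it.

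Better bounds are available with more work: $O(n)$ queries for the global problem with constant error~\cite{AEG22}, and $\tO(n^{3/2})$ randomized queries for all pairs $s,t$ at once~\cite{KK25}. The global problem can also be solved in $\tO(n)$ queries on weighted graphs~\cite{MN20}, and in $\tO(n^{3/2})$ queries deterministically~\cite{Ken26,Lee26}.

\subsection*{Organization}

Section~\ref{sec:global} shows how to find an edge and proves Theorem~\ref{thm:global}. Section~\ref{sec:st} proves Theorem~\ref{thm:st}. The two proofs share only Lemma~\ref{lem:edge}.

\subsection*{Discussion and Future Work}

Our $s$-$t$ analysis allows an adversary to choose which new edge crosses the current cut. Is the bound of $O(n^{5/3})$ rounds tight against such an adversary? Does the same loop stop sooner if the edge is chosen uniformly at random?

\section{Global min-cut in \texorpdfstring{$O(n\log^2 n)$}{O(n log\textasciicircum 2 n)} queries}\label{sec:global}

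Both algorithms obtain edges through the following standard binary search.

\begin{lemma}[Finding a new edge]\label{lem:edge}
Let $A,B\subseteq V$ be disjoint, and let $H\subseteq E$ be a known, possibly empty, set of edges. Three queries count the edges of $E\setminus H$ between $A$ and $B$. If there are any, then $O(\log n)$ queries find one, either deterministically or uniformly at random.
\end{lemma}

\begin{proof}
There are $\big(c(A)+c(B)-c(A\cup B)\big)/2$ edges between $A$ and $B$, and we subtract those in $H$. To find an edge, split $A$ into halves, compute the count for each half, and keep a half whose count is positive. Continue until $A$ is a single vertex, and then do the same for $B$. If each half is kept with probability proportional to its count, the probabilities telescope and the edge is uniform.
\end{proof}

We maintain a partition of $V$ into \emph{super-vertices}, starting from singletons. To \emph{contract} an edge between two super-vertices is to merge them. A cut $S$ \emph{survives} if no edge crossing it is contracted, in which case $S$ is a union of super-vertices.

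Suppose that there are $N$ super-vertices, and that we contract uniformly random edges until at most $M$ edges run between super-vertices. A given minimum cut is then destroyed with probability at most $N\lambda/M$. We can afford to learn $M=O(n)$ edges, so it is enough to first bring $N$ down to $O(n/\delta)$. One sweep through the vertices does this.

\begin{algorithm}[Sweep]\label{alg:sweep}\mbox{}\\
{\bf Input:} A simple graph $G$, partitioned into singletons.
\begin{enumerate}
\item For each $v\in V$, in a fixed order:
\begin{enumerate}
\item If more than $\frac23\deg(v)$ of the edges at $v$ leave the current super-vertex of $v$, contract one of these leaving edges, chosen uniformly at random.
\item Otherwise do nothing; we say that $v$ \emph{passes}.
\end{enumerate}
\end{enumerate}
{\bf Output:} The resulting super-vertices.
\end{algorithm}

The sweep has two properties, which we prove in Sections~\ref{sec:size} and~\ref{sec:survive}.

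\begin{lemma}[Super-vertices are large]\label{lem:size}
After the sweep, every super-vertex has more than $\delta/3$ vertices.
\end{lemma}

\begin{lemma}[A minimum cut survives]\label{lem:survive}
If $\lambda<\delta$, then any fixed global minimum cut survives the sweep with probability at least $1/256$.
\end{lemma}

Here is the full algorithm.

\begin{algorithm}[Global min cut]\label{alg:global}\mbox{}\\
{\bf Input:} A cut oracle for a simple graph $G$.
\begin{enumerate}
\item Query the degree of every vertex.
\item Run the sweep.
\item\label{step:karger} While more than $6n$ edges run between super-vertices, contract a uniformly random one of them.
\item\label{step:learn} Learn all edges between super-vertices. If at least two super-vertices remain, compute a minimum cut of the contracted multigraph.
\end{enumerate}
{\bf Output:} The best cut among the singletons and the cut from Step~\ref{step:learn}.
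\end{algorithm}

\begin{theorem}\label{thm:onerun}
Algorithm~\ref{alg:global} outputs a global minimum cut with probability at least $1/512$, and always makes $O(n\log n)$ queries.
\end{theorem}

\begin{proof}
If $\lambda=\delta$, then a singleton is optimal. Otherwise $\delta>\lambda\ge0$, and we fix a minimum cut $S$. By Lemma~\ref{lem:survive}, it survives the sweep with probability at least $1/256$. Condition on any such outcome. By Lemma~\ref{lem:size}, Step~\ref{step:karger} makes fewer than $3n/\delta$ contractions. Each picks an edge crossing $S$ with probability at most $\lambda/(6n)<\delta/(6n)$, so by a union bound $S$ survives them all with probability at least $1/2$. In that case $S$ is a cut of the contracted multigraph. Every cut of this multigraph is a cut of $G$ with the same value, so Step~\ref{step:learn} finds a minimum cut of $G$.

We turn to the queries. By Lemma~\ref{lem:edge}, each turn of the sweep costs $O(\log n)$. One further query per contraction keeps $c(X)$ known for every super-vertex $X$, and the number of edges between super-vertices is half the sum of these values. To sample such an edge uniformly, choose $X$ with probability proportional to $c(X)$, and then choose a uniform edge between $X$ and $V\setminus X$. Thus each of the fewer than $n$ contractions in Step~\ref{step:karger} costs $O(\log n)$. In Step~\ref{step:learn}, for each $X$ we find new edges leaving $X$ until we know all $c(X)$ of them. This finds at most $6n$ edges, at $O(\log n)$ queries each.
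\end{proof}

The best output of $\lceil 512\,a\ln n\rceil$ independent runs is a minimum cut with probability at least $1-n^{-a}$. This gives Theorem~\ref{thm:global}, once the two lemmas are proved.

\subsection{Counting the vertices of a super-vertex}\label{sec:size}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Every contraction merges two different super-vertices, so a final super-vertex $X$ was built by exactly $|X|-1$ contractions. Each vertex of $X$ that did not pass made one of them. Hence some $v\in X$ passed, and at least $\deg(v)/3$ of its edges stay inside $X$. Since $G$ is simple, $|X|\ge1+\delta/3$.
\end{proof}

\subsection{Preserving a minimum cut}\label{sec:survive}

\begin{proof}[Proof of Lemma~\ref{lem:survive}]
Let $x_v$ be the fraction of the edges at $v$ that cross the cut. Then $\sum_v x_v\le2\lambda/\delta<2$. Since $\lambda<\delta$, both sides have at least two vertices. Hence $x_v\le1/2$, as otherwise moving $v$ to the other side would give a smaller cut.

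Whatever happened before its turn, $v$ either passes or chooses uniformly among more than $\frac23\deg(v)$ edges. So it contracts a crossing edge with conditional probability at most $\frac32x_v$, and the cut survives with probability at least
\[
\prod_{v\in V}\Big(1-\tfrac32x_v\Big)\ \ge\ \prod_{v\in V}16^{-x_v}\ \ge\ 16^{-2}.
\]
The first inequality holds because the convex function $16^{-x}$ agrees with $1-\frac32x$ at $x=0$ and $x=\frac12$, and so lies below it in between.
\end{proof}

\section{\texorpdfstring{$s$-$t$ min-cut in $O(n^{5/3}\log n)$}{s-t min-cut in O(n\textasciicircum(5/3) log n)} queries}\label{sec:st}

For $H\subseteq E$, let $c_H(S)$ be the number of edges of $H$ with exactly one endpoint in $S$. Our second algorithm treats the known edges $H$ as the whole graph until the oracle contradicts it.

\begin{algorithm}[Min $s$-$t$ cut]\label{alg:st}\mbox{}\\
{\bf Input:} A cut oracle for a simple graph $G$, and distinct vertices $s,t$.
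\begin{enumerate}
\item Set $H=\emptyset$.
\item\label{step:choose} Among the $s$-$t$ cuts that minimize $c_H$, let $S$ be one with the fewest vertices.\footnote{This takes no queries. It is an ordinary minimum $s$-$t$ cut computation on $H$, after joining every other vertex to $t$ by an extra edge of weight $1/n$.}
\item Query $c(S)$, and stop if $c(S)=c_H(S)$.
\item Otherwise find any edge $uv\in E\setminus H$ with $u\in S$ and $v\notin S$. Add it to $H$ and return to Step~\ref{step:choose}.
\end{enumerate}
{\bf Output:} The last cut $S$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
When the algorithm stops, every $s$-$t$ cut $T$ satisfies
\[
c(S)=c_H(S)\le c_H(T)\le c(T),
\]
so the output is a minimum $s$-$t$ cut. By Lemma~\ref{lem:edge}, each new edge costs $O(\log n)$ deterministic queries. By Lemma~\ref{lem:rounds} below, only $O(n^{5/3})$ edges are learned.
\end{proof}

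\subsection{Stopping after \texorpdfstring{$O(n^{5/3})$}{O(n\textasciicircum(5/3))} edges}

We use two elementary inequalities. Both hold for any edge set $H$ and any $A,B\subseteq V$, and can be checked one edge at a time:
\begin{align}
c_H(A\cap B)+c_H(A\cup B)&\le c_H(A)+c_H(B),\label{eq:submod}\\
c_H(B\setminus A)&\le c_H(A)+c_H(B).\label{eq:diff}
\end{align}

\begin{lemma}[Few edges are learned]\label{lem:rounds}
Let $q=\lceil n^{1/3}\rceil$. Algorithm~\ref{alg:st} learns at most $4q^2n$ edges.
\end{lemma}

\begin{proof}
A \emph{round} is an iteration that learns an edge. Round $i$ starts with the edge set $H_i$, chooses the cut $S_i$, and learns an edge $u_iv_i$ with $u_i\in S_i$ and $v_i\notin S_i$. We call $v_i$ its \emph{head}. The minimum value $c_{H_i}(S_i)$ never decreases, and it lies between $0$ and $\deg(s)\le n-1$. So the rounds split into at most $n$ \emph{phases}, in each of which this value is constant.

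\begin{claim}\label{claim:nested}
If rounds $i<j$ are in the same phase, then $S_i\cup\{v_i\}\subseteq S_j$.
\end{claim}

\begin{proof}
If the phase has value $k$, then $k\le c_{H_i}(S_j)\le c_{H_j}(S_j)=k$. So $S_j$ is a minimum $s$-$t$ cut of $H_i$, and no edge of $H_j\setminus H_i$ crosses it. Both $S_i\cap S_j$ and $S_i\cup S_j$ are $s$-$t$ cuts, so by~\eqref{eq:submod} they are also minimum in $H_i$. Since $S_i$ has the fewest vertices, $S_i\subseteq S_j$. Finally, $u_i\in S_j$ and the edge $u_iv_i$ does not cross $S_j$, so $v_i\in S_j$.
\end{proof}

Call round $i$ \emph{heavy} if $v_i$ has at least $3q^2$ edges in $H_i$, and \emph{light} otherwise. Every round adds an edge at its head, so there are at most $3q^2n$ light rounds in all.

\begin{claim}\label{claim:heavy}
Each phase has at most $q^2$ heavy rounds.
\end{claim}

\begin{proof}
Let $k<n$ be the value of the phase, and let $K$ be the set of edges known when it begins. Every cut $S_i$ of the phase has $c_K(S_i)\le k$. By Claim~\ref{claim:nested}, the edges learned in the phase before round $i$ lie inside $S_i$, and so miss $v_i$. Hence the head of a heavy round already has at least $3q^2$ edges in $K$.

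Suppose that the phase contains $q^2+1$ heavy rounds. By Claim~\ref{claim:nested}, their cuts form a chain $T_0\subset T_1\subset\dots\subset T_{q^2}$, and each difference $T_{r+1}\setminus T_r$ contains the head of a heavy round. The $q$ sets $T_{(b+1)q}\setminus T_{bq}$, for $0\le b<q$, are disjoint. So one of them, say $X=T_{(b+1)q}\setminus T_{bq}$, has at most $n/q\le q^2$ vertices. It contains $q$ distinct heads of heavy rounds. Since $G$ is simple, each of these has fewer than $q^2$ edges inside $X$, and thus more than $2q^2$ edges of $K$ leaving $X$. With~\eqref{eq:diff}, this gives the contradiction
\[
2n\le 2q^3<c_K(X)\le c_K(T_{bq})+c_K(T_{(b+1)q})\le 2k<2n.\qedhere
\]
\end{proof}

There are therefore at most $q^2n$ heavy rounds, and at most $4q^2n$ rounds altogether.
\end{proof}

\end{document}
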